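\documentclass[reprint,prl,aps]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{The exact onset of focusing and a sharp critical scale for deep water wave groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which localized wave groups begin to focus under the modified nonlinear Schr\"odinger equation (MNLS). A critical length scale for focusing has previously been found numerically and from reduced models with a prescribed group shape. We derive, without approximation, the initial acceleration of the peak of any group whose Fourier components are in phase. For hyperbolic secant groups this gives the threshold in closed form and a critical scale of $3.876$, in place of the estimate $3.35$. We then prove that no unidirectional in-phase group, of any shape or amplitude, begins to focus if its inverse bandwidth is at most $\sqrt3/2+\sqrt6$ in carrier units, and that this constant is optimal. In two dimensions there is no such bound, as oblique groups focus at every scale.
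\end{abstract}

\maketitle

Extreme ocean waves are a serious hazard to ships and offshore structures, and they appear with little warning \cite{dysthe2008}. One route to their formation is nonlinear focusing, in which a wave group of moderate height contracts and grows. In this work we ask which groups start along this route.

The classical theory of focusing concerns the modulation instability of a uniform wave train \cite{benjamin1967,zakharov1968}. For irregular seas its strength is measured by the Benjamin-Feir Index (BFI), which compares steepness with bandwidth \cite{janssen2003}. The BFI reflects the scale invariance of the nonlinear Schr\"odinger equation (NLS), where a short group focuses as readily as a long one if it is proportionally steeper. The more accurate modified NLS equation (MNLS) \cite{dysthe1979} lacks this invariance.

Cousins and Sapsis \cite{cousins2015} discovered an important consequence: in MNLS, groups below a critical length do not focus at any amplitude. By projecting the equation onto a hyperbolic secant of variable width, they obtained an ODE for the amplitude and estimated the critical length as $3.35$. The focusing boundary was later tabulated numerically in one and two dimensions and used to predict extreme waves \cite{cousins2016,farazmand2017}, and reduced models with evolving shape parameters were put on a systematic footing \cite{anderson2022}. All of these results rest on an ansatz or on simulation of a particular profile. They leave open the true value of the critical scale, and whether a better shaped group could evade it.

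In this Letter, we answer both questions for the onset of focusing. We consider groups whose Fourier components are in phase, so that any growth is necessarily nonlinear, and we find three things. First, each shape has a single, explicit threshold amplitude, which diverges at an explicit critical scale. Second, these critical scales have a positive lower bound over all shapes, and we compute it exactly. Third, the bound is special to unidirectional waves.

Our approach is to follow the peak of the exact solution. A reversal symmetry makes the peak height even in time, so focusing is decided by its second derivative. This derivative can be evaluated in closed form because the terms of highest order in the amplitude cancel. The optimization over shapes then reduces to a moment inequality, which we prove.

With lengths and times scaled by the carrier wavenumber and frequency, NLS for the envelope $u$ is
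\begin{align}
u_t+\frac12u_x+\frac i8u_{xx}+\frac i2|u|^2u=0,
\label{eq:NLS}
\end{align}
and MNLS, in the form used in \cite{cousins2015}, is
\begin{align}
\begin{split}
u_t&+\frac12u_x+\frac i8u_{xx}-\frac1{16}u_{xxx}+\frac i2|u|^2u\\
&+\frac32|u|^2u_x+\frac14u^2u^*_x+iu\phi_x=0.
\end{split}
\label{eq:MNLS}
\end{align}
The mean flow $\phi_x$ is obtained from $|u|^2$ by multiplying its Fourier component of wavenumber $q$ by $-|q|/2$. We take initial data
\begin{align}
u(x,0)=A_0\int e^{ikx}\,dP(k)=A_0\av{e^{ikx}},
\label{eq:data}
\end{align}
where the spectrum $P$ is any probability distribution with $\av{e^{r|k|}}<\infty$ for some $r>0$. The carrier is placed at the center of the spectrum, so $\av{k}=0$. We write $m_j=\av{k^j}$ and $\sigma^2=m_2>0$, and we define the length scale $L_0=1/\sigma$. The group is \emph{localized} if $P$ has a density. This class contains the groups $A_0\sech(x/L_0)$ of \cite{cousins2015}, Gaussian groups, and the NewWave profile \cite{tromans1991} of any band-limited sea state. Under linear evolution, all of them satisfy $|u|\le A_0$ for all time.

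Both equations can be written as
\begin{align}
u_t=-i\Omega u+nu.
\label{eq:split}
\end{align}
For MNLS, $\Omega$ is the Fourier multiplier $k/2-k^2/8+k^3/16$, and
\begin{align*}
n=-\frac i2|u|^2-i\phi_x-\frac32u^*u_x-\frac14uu_x^*.
\end{align*}
For NLS we drop the cubic term of $\Omega$ and keep only the first term of $n$. In either case
\begin{align}
\re n=-\frac s2\,\partial_x|u|^2,
\label{eq:ren}
\end{align}
with $s=7/4$ for MNLS and $s=0$ for NLS.

A smooth solution exists for short times. To see this, let $X_r$ be the Banach algebra of functions whose Fourier transform is a measure $\hat u$ with $\int e^{r|k|}d|\hat u|<\infty$. The group $e^{it\Omega}$ is isometric and strongly continuous on $X_r$, and the nonlinearity contains one derivative. Hence $v=e^{it\Omega}u$ obeys $v_t=F(v,t)$, where $F$ is continuous and, on bounded sets, Lipschitz from $X_r$ to $X_{r'}$ with constant $C/(r-r')$ for all $r'<r$. Under these conditions the abstract Cauchy-Kowalevski theorem \cite{nishida1977} gives a unique local solution in a smaller $X_{r'}$. It is smooth in $x$ and $t$ because $\Omega$ grows only polynomially. For localized groups the argument applies with $\hat u$ an integrable function, so $u$ vanishes at infinity.

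The function $u^*(-x,-t)$ solves the same equation with the same data. By uniqueness, $h=\log|u|$ is even under $(x,t)\to(-x,-t)$, so $h_x=h_t=0$ at the origin. There we also have $h_{xx}=-\sigma^2<0$. By the implicit function theorem, the peak persists along a smooth curve with initial speed $h_{xt}/\sigma^2$, and its height $A(t)$ is even in $t$:
\begin{align}
\frac{A(t)}{A_0}=1+\frac{\Gamma}{2}t^2+O(t^4),\qquad
\Gamma=h_{tt}+\frac{h_{xt}^2}{\sigma^2}.
\label{eq:peak}
\end{align}
For a localized group, $|u(x,0)|<A_0$ when $x\ne0$, so $A(t)$ is the global maximum of $|u|$ for small $t$. If $\Gamma>0$ the amplitude rises above $A_0$, and we say that the group \emph{focuses}. If $\Gamma<0$ it \emph{defocuses}. In that case the initial peak is itself the first spatiotemporal local maximum of $|u|$, and the growth factor defined in \cite{cousins2015} equals 1. The estimate $3.35$ was obtained from the sign of the same initial acceleration in the reduced ODE.

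To compute $\Gamma$, let $k_1,k_2$ be independent wavenumbers with distribution $P$, and set $q=k_1-k_2$. At $t=0$ we have $n=-iA_0^2\av{Te^{iqx}}$, where $T=1/2$ for NLS and
\begin{align}
T=\frac12-\frac{|q|}2+\frac58(k_1+k_2)+\frac78q
\label{eq:T}
\end{align}
for MNLS. We divide (\ref{eq:split}) by $u$, differentiate in $x$, and take the real part. At the origin, using (\ref{eq:ren}), this gives
\begin{align}
h_{xt}=\sigma^2(c+sA_0^2),\qquad c=\av{k\Omega}/\sigma^2.
\label{eq:hxt}
\end{align}
Differentiating in $t$ instead gives
\begin{align*}
(\log u)_{tt}=-\frac{\Omega^2u}{u}+\Big(\frac{\Omega u}{u}\Big)^2-i\,\frac{\Omega(nu)-n\Omega u}{u}+n_t.
\end{align*}
At the origin the first two terms equal $-V$, where $V=\av{\Omega^2}-\av{\Omega}^2$. The third equals $-A_0^2\av{T\delta(q)}$, where
\begin{align*}
\delta(q)=\int\big[\Omega(k+q)-\Omega(k)\big]\,dP(k).
\end{align*}
By (\ref{eq:ren}), the real part of the last term is $-sA_0^2h_{xt}$. Substituting in (\ref{eq:peak}),
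\begin{align*}
\Gamma=-V-A_0^2\av{T\delta}+h_{xt}\Big(\frac{h_{xt}}{\sigma^2}-sA_0^2\Big).
\end{align*}
The factor in parentheses is $c$ by (\ref{eq:hxt}), so the terms of order $A_0^4$ cancel. We are left with the exact law
\begin{align}
\begin{split}
\Gamma&=A_0^2N-R,\\
N&=s\av{k\Omega}-\av{T\delta(q)},\\
R&=V-c^2\sigma^2=\min_{a,b}\av{(\Omega-a-bk)^2}.
\end{split}
\label{eq:law}
\end{align}
The dispersive term $R$ is nonnegative. It is strictly positive for localized groups, and it vanishes if the spectrum consists of two lines. We have not used the polynomial form of $\Omega$, so (\ref{eq:law}) also holds with the exact linear dispersion relation \cite{trulsen2000}.

For NLS, $\delta=q/2-q^2/8$ and $\av{q^2}=2\sigma^2$, so $N=\sigma^2/8$. The condition $\Gamma>0$ becomes
\begin{align*}
A_0^2L_0^2>\frac18\Big(\frac{m_4}{\sigma^4}-\frac{m_3^2}{\sigma^6}-1\Big),
\end{align*}
which is a BFI criterion with an exact constant for each shape. For the hyperbolic secant, $m_3=0$ and $m_4=5\sigma^4$, and the threshold is the soliton amplitude $1/(\sqrt2L_0)$. At twice this amplitude we get $\Gamma=3/(16L_0^4)$. This agrees with the breather of Satsuma and Yajima \cite{satsuma1974}, whose central height satisfies $|u|^2=8A_0^2/[5+3\cos(t/L_0^2)]$.

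For MNLS, we have
\begin{align*}
\delta(q)=-\frac{q^2}8+\frac q2+\frac{q^3+3\sigma^2q}{16}.
\end{align*}
Exchanging $k_1$ and $k_2$ shows that the first three terms of (\ref{eq:T}) pair only with the even part of $\delta$, and the last term only with the odd part. We set $M=\av{|q|^3}$ and use $\av{q^2(k_1+k_2)}=2m_3$ and $\av{q^4}=2m_4+6\sigma^4$ to obtain
\begin{align*}
\av{T\delta}&=-\frac18\Big(\sigma^2-\frac M2+\frac{5m_3}4\Big)+\frac78\Big(\sigma^2+\frac{m_4+6\sigma^4}8\Big),\\
s\av{k\Omega}&=\frac78\Big(\sigma^2-\frac{m_3}4+\frac{m_4}8\Big).
\end{align*}
The fourth moment drops out of the difference, leaving
\begin{align}
8N=\sigma^2-\frac{M+m_3}{2}-\frac{21}4\sigma^4.
\label{eq:N}
\end{align}
The term $M$ comes from the mean flow. The last term comes from self-steepening acting together with third order dispersion. Thus $\Gamma>0$ precisely when
\begin{align}
A_0^2\Big(L_0^2-\mu L_0-\frac{21}4\Big)>8L_0^4R,\quad \mu=\frac{M+m_3}{2\sigma^3},
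\label{eq:criterion}
\end{align}
where $\mu$ depends only on the shape of the spectrum. The factor in parentheses changes sign at
\begin{align}
L^*=\frac{\mu+\sqrt{\mu^2+21}}2.
\label{eq:Lstar}
\end{align}
\emph{A localized group with $L_0\le L^*$ defocuses at every amplitude. If $L_0>L^*$, it defocuses for $A_0^2<R/N$ and focuses for $A_0^2>R/N$.}

We now specialize to $u(x,0)=A_0\sech(x/L_0)$. For any symmetric spectrum the even and odd parts of $\Omega$ are orthogonal, so
\begin{align*}
R=\frac{m_4-\sigma^4}{64}+\frac{m_6-m_4^2/\sigma^2}{256}.
\end{align*}
Here $m_4=5\sigma^4$ and $m_6=61\sigma^6$. The distribution of $q$ is the Fourier transform of $\sech^2$, so $y=qL_0$ has density $y/[2\sinh(\pi y/2)]$. Therefore
\begin{align*}
\mu=\frac12\int_0^\infty\frac{y^4\,dy}{\sinh(\pi y/2)}=\frac{744\,\zeta(5)}{\pi^5}\approx2.521.
\end{align*}
The critical scale is $L^*\approx3.876$, and for $L_0>L^*$ the threshold amplitude is given by
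\begin{align}
A_0^2=\frac{4L_0^2+9}{2L_0^2\,(4L_0^2-4\mu L_0-21)}.
\label{eq:sech}
\end{align}
Other shapes are listed in Table~\ref{tab:shapes}.

\begin{table}
\caption{Shape factor $\mu$ and critical scale (\ref{eq:Lstar}) for several spectra. The last row is the minimum over all spectra, and the row above it is the minimum over symmetric spectra.}
\label{tab:shapes}
\begin{ruledtabular}
\begin{tabular}{lcc}
Spectrum & $\mu$ & $L^*$\\ \hline
Hyperbolic secant & $744\,\zeta(5)/\pi^5$ & $3.876$\\
Gaussian & $4/\sqrt\pi$ & $3.682$\\
Uniform & $6\sqrt3/5$ & $3.555$\\
Two equal lines & $2$ & $7/2$\\
Two lines, weights $1/4$ and $3/4$ & $\sqrt3$ & $3.316$
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{eq:sech}) corrects the reduced ODE of \cite{cousins2015} in two further respects. That ODE contains only even powers of the length, so its threshold departs from the soliton amplitude at relative order $L_0^{-2}$. The true departure is of order $L_0^{-1}$ and is caused by the mean flow. At $L_0=10$, for example, the threshold is $0.0707$ for NLS, $0.0726$ for the ODE, and $0.0857$ for MNLS. The ODE also has a second fixed point at larger amplitude, above which it predicts no growth. Cousins and Sapsis judged from simulations that this point is an artifact. Since $\Gamma$ is affine in $A_0^2$, we see that it has no counterpart in MNLS: every group above the threshold (\ref{eq:sech}) starts to grow.

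To find the most dangerous shape we must minimize $\mu$. We will show that every spectrum satisfies
\begin{align}
M+\lambda m_3\ge2\sigma^3\sqrt{4-\lambda^2},\qquad |\lambda|<2.
\label{eq:moment}
\end{align}
Write $z_+=\max(z,0)$, and define $G(\xi)=\av{(k-\xi)_+}$ for $\xi\ge0$ and $G(\xi)=\av{(\xi-k)_+}$ for $\xi<0$. Then $G\ge0$, and integration gives $\int G\,d\xi=\sigma^2/2$ and $\int\xi G\,d\xi=m_3/6$. Since $\av k=0$, one of the two averages $\av{(k-\xi)_+}$ and $\av{(\xi-k)_+}$ equals $G$ and the other equals $G+|\xi|$. We average the identity
\begin{align*}
q_+^3=6\int(k_1-\xi)_+(\xi-k_2)_+\,d\xi
\end{align*}
over $k_1$ and $k_2$ to get $M=2\av{q_+^3}=12\int G(G+|\xi|)\,d\xi$. With $w=|\xi|+\lambda\xi/2$ and any $b>0$, it follows that
\begin{align*}
M+\lambda m_3&=6b\sigma^2+12\int\big[G^2-(b-w)G\big]\,d\xi\\
&\ge6b\sigma^2-3\int(b-w)_+^2\,d\xi\\
&=6b\sigma^2-\frac{2b^3}{1-\lambda^2/4}.
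\end{align*}
In the second line we minimized the integrand over $G\ge0$. The choice $b=\sigma\sqrt{1-\lambda^2/4}$ proves (\ref{eq:moment}). Equality holds when $G=(b-w)_+/2$, which is the spectrum with weights $(2\pm\lambda)/4$ at $k=\pm2b/(2\pm\lambda)$.

Taking $\lambda=1$ gives $\mu\ge\sqrt3$. Since (\ref{eq:Lstar}) increases with $\mu$, we arrive at our main result. \emph{Every localized group (\ref{eq:data}) with}
\begin{align}
L_0\le L_c=\frac{\sqrt3}2+\sqrt6\approx3.316
\label{eq:Lc}
\end{align}
\emph{defocuses under MNLS, whatever its shape and amplitude.} Equivalently, focusing requires a relative bandwidth $\sigma<1/L_c\approx0.302$. If the spectrum is symmetric, or more generally if $m_3\ge0$, then $\lambda=0$ gives $\mu\ge2$ and the bound improves to $7/2$.

These constants cannot be increased, even by restricting to small amplitudes. Fix any $L_0>L_c$ and any $A_0>0$. The spectrum with weight $1/4$ at $-\sqrt3\sigma$ and weight $3/4$ at $\sigma/\sqrt3$ has $\mu=\sqrt3$, so $N>0$. It also has $R=0$, so $\Gamma>0$. We now replace each line by a narrow Gaussian and rescale to restore $\sigma$. Both $N$ and $R$ change continuously, so the resulting localized group still focuses. Thus \emph{for every $L_0>L_c$, there are focusing groups of every amplitude.} Two equal lines give the same conclusion for symmetric spectra with $L_0>7/2$.

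The bound is not tied to one version of MNLS. The coefficient $\gamma$ of $u^2u_x^*$ is $1/4$ for the elevation envelope, $0$ in the Hamiltonian form \cite{gramstad2011}, and $-1/4$ for the potential envelope \cite{dysthe1979}. In general $s=3/2+\gamma$, and the same calculation gives
\begin{align*}
8N=\sigma^2-\frac{M+4\gamma m_3}2-3s\sigma^4.
\end{align*}
Applying (\ref{eq:moment}) with $\lambda=4\gamma$, the sharp constants in the last two cases are $1+\sqrt{11/2}\approx3.345$ and $(\sqrt3+3\sqrt2)/2\approx2.987$. If the mean flow feels a bottom at depth $d$, then $|q|$ in (\ref{eq:T}) becomes $q\coth(qd)$. This increases $M$, so the bounds remain valid.

In two dimensions the situation is different. The wavevector is now $\mathbf k=(k,l)$, with $\av{\mathbf k}=0$ and $\mathbf q=\mathbf k_1-\mathbf k_2=(q_x,q_y)$. The multiplier $\Omega$ gains the terms $l^2/4-3kl^2/8$, and the mean flow multiplier becomes $-q_x^2/(2|\mathbf q|)$ \cite{trulsen2000,farazmand2017}. The last term of (\ref{eq:T}) becomes $7q_x/8$, and (\ref{eq:ren}) is unchanged. For a localized group the covariance matrix $\Sigma$ of $\mathbf k$ is invertible. At the origin the spatial Hessian of $h$ is $-\Sigma$, and
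\begin{align*}
\nabla h_t=\Sigma(\mathbf c+sA_0^2\mathbf e_x),\qquad \mathbf c=\Sigma^{-1}\av{\mathbf k\Omega}.
\end{align*}
The expression for $h_{tt}$ is as before, and $\Gamma=h_{tt}+\nabla h_t\cdot\Sigma^{-1}\nabla h_t$. The terms of order $A_0^4$ again cancel. Hence (\ref{eq:law}) holds with $R$ the minimum over affine functions of $(k,l)$.

We keep $\sigma^2=\av{k^2}=L_0^{-2}$ and set $\tau^2=\av{l^2}$ and $\nu=\av{kl}$. The function $\delta$ gains the terms $q_y^2/4-3(q_xq_y^2+\tau^2q_x+2\nu q_y)/8$. Using $\av{q_y^2(k_1+k_2)}=2\av{kl^2}$ and $\av{q_x^2q_y^2}=2\av{k^2l^2}+2\sigma^2\tau^2+4\nu^2$, we find
\begin{align}
\begin{split}
8N={}&\sigma^2-2\tau^2-\frac12\Big\langle\frac{q_x^2(q_x^2-2q_y^2)}{|\mathbf q|}\Big\rangle\\
&-\frac12\av{k^3-2kl^2}-\frac{21}4(\sigma^4-2\sigma^2\tau^2-4\nu^2).
\end{split}
\label{eq:N2}
\end{align}

Suppose first that the group is a product of a function of $x$ and a function of $y$, like the Gaussian groups simulated in \cite{farazmand2017}. Then $k$ and $l$ are independent. Let $N_1$ and $R_1$ belong to the unidirectional group with the same distribution of $k$. Averaging over $l$ changes $\Omega$ from its unidirectional form only by an affine function of $k$, so $R\ge R_1$ by Jensen's inequality. By convexity, $(1-2z)/\sqrt{1+z}\ge1-5z/2$ for $z\ge0$. We apply this with $z=q_y^2/q_x^2$ and use $\av{|q_x|}\le\sqrt2\sigma$ to obtain
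\begin{align*}
8(N-N_1)\le-2\tau^2\Big(1-\frac{5\sqrt2}4\sigma-\frac{21}4\sigma^2\Big).
\end{align*}
The right side is negative for $\sigma\le2/7$. Thus, for these groups with $L_0\ge7/2$, a finite crest length always lowers $\Gamma$.

Oblique groups can behave in the opposite way. Consider
\begin{align*}
u(x,y,0)=A_0\sech\Big(\frac{x+y/\sqrt2}{L_0}\Big)e^{-\epsilon^2y^2/2}.
\end{align*}
As $\epsilon\to0$ the spectrum concentrates on the line $l=k/\sqrt2$, the well known direction along which second order dispersion vanishes \cite{bryant1984}. On this line only the last term of (\ref{eq:N2}) survives, and $N\to21\sigma^4/16$. There we also have $\Omega=k/2-k^3/8$. Using the best affine fit in $k$ alone shows that $\limsup R\le(m_6-m_4^2/\sigma^2)/64=9\sigma^6/16$. Therefore
\begin{align}
\liminf_{\epsilon\to0}\Gamma\ge\frac{3\,(7A_0^2L_0^2-3)}{16L_0^6}.
\label{eq:oblique}
\end{align}
\emph{For every $L_0>0$, these localized groups focus if $A_0L_0>\sqrt{3/7}$ and $\epsilon$ is small enough.} Third order dispersion has the opposite sign along this direction, so self-steepening now drives focusing. The value $\sqrt{3/7}$ is that of the soliton of the modified Korteweg-de Vries equation formed by these two terms, which is an independent check on (\ref{eq:N2}).

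In summary, we obtained an exact criterion for the onset of focusing of in-phase wave groups in MNLS. It establishes the critical scale proposed in \cite{cousins2015} as a property of the PDE and gives its value for each shape. It also yields the optimal scale (\ref{eq:Lc}) over all shapes, and shows that oblique groups are subject to no such limit.

Compared with reduced models \cite{cousins2015,anderson2022,adcock2009,ruban2015}, our criterion needs no ansatz and involves only a few spectral averages. The expansion about the peak is similar in spirit to the near-axis theory of optical self-focusing \cite{marburger1975}, and the use of a second time derivative follows \cite{cousins2015}. Pizzo and Melville \cite{pizzo2016} derived exact moment identities for the spatial form of MNLS. These describe the whole packet and are closed with trial functions. Recent work has computed the amplification of periodic wave trains in MNLS \cite{andrade2026} and measured the broadening and focusing of Gaussian groups in a tank \cite{zheng2026}. To our knowledge, no exact threshold for localized MNLS groups, and no bound over all shapes, has been given before.

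The main limitation of our results is that they concern onset. They do not give the height that a focusing group eventually reaches. Nor do they exclude that a group which first decays later recovers, so simulations that record the maximum over a long interval may show a different boundary. In addition, a bandwidth of $0.3$ is at the edge of the validity of MNLS, and the $\sigma^4$ terms in $N$ are of the same order as effects neglected in its derivation. The critical scales and the bound (\ref{eq:oblique}) are therefore exact for the model, not for the full water wave equations. The mean flow correction to the threshold of long groups enters at lower order and is the same in all three versions of MNLS.

A natural next step is to use (\ref{eq:criterion}) and (\ref{eq:N2}) in prediction schemes \cite{cousins2016,farazmand2017}, where they could screen measured groups without fitting a fixed profile. The same calculation should also be useful for short optical pulses, whose envelope equations combine self-steepening with higher order dispersion.

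\end{document}
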